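# All radial solutions of the pure-power Born–Infeld equation: uniqueness and nondegeneracy for every number of nodes

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $N\ge3$ and $p>2N/(N-2)$. We prove that, for every $k\ge0$, the Born–Infeld equation with right-hand side $|u|^{p-2}u$ has, up to sign, exactly one radial finite-energy solution with $k$ nodes. This solution is radially nondegenerate and has radial Morse index $k+1$. We also determine the number of zeros and the exact decay of every other radial solution. The results extend to a class of operators that includes the finite-order Born–Infeld approximations.

## 1. Introduction

Throughout, $N\ge3$, $p>2^*=2N/(N-2)$ and $f(u)=|u|^{p-2}u$. We study

$$-\operatorname{div}\frac{\nabla u}{\sqrt{1-|\nabla u|^2}}=f(u)\quad\text{in }\mathbb R^N.\tag{1}$$

A solution has *finite energy* if it belongs to $D^{1,2}(\mathbb R^N)$.

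### Previous results

Bonheure, De Coster and Derlet [BDD] found a positive radial finite-energy solution. They also found infinitely many radial solutions, without information on their signs. Azzollini [A] found positive radial solutions of infinite energy and sign-changing radial solutions, and proved decay bounds for positive radial solutions. He asked whether the positive radial finite-energy solution is unique. For $2\le p\le2^*$ there are no positive solutions [MWWY].

The strongest uniqueness result is due to Luo [L]. He proved that the positive least-energy solution is unique up to translation and nondegenerate. His preprint is also listed under the title *Uniqueness and nondegeneracy of positive finite-energy solutions to the pure-power Born–Infeld equation*. I have seen only the least-energy version, but I treat the statement for all positive finite-energy solutions of (1) as known and due to Luo.

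For semilinear equations, uniqueness of radial solutions with a prescribed number of nodes has been proved in several cases. See Cortázar, García-Huidobro and Yarur [CGY], Tang's theorem [T] for $\Delta u-u+|u|^{q-1}u=0$, and its zero-mass extension by Chen and Wang [CW]. I know of no such result for (1). For zero-mass equations with sums of $q$-Laplacians, existence results are in [PW] and [ACB].

### Results

We consider, more generally,

$$-\operatorname{div}\Big(\mathcal L'(|\nabla u|)\frac{\nabla u}{|\nabla u|}\Big)=f(u)\quad\text{in }\mathbb R^N,\tag{2}$$

under the following hypothesis.

**(H)** $\mathcal L\in C^\infty(-\rho,\rho)$ is even, where $0<\rho\le\infty$. It satisfies $\mathcal L(0)=0$, $\mathcal L''(0)=1$, $\mathcal L''>0$, and $\mathcal L'(s)\to\infty$ as $s\uparrow\rho$. The function $\mu(s)=s\mathcal L'(s)/\mathcal L(s)$ satisfies $\mu'>0$ on $(0,\rho)$.

Put $\mu_\infty=\sup\mu$. There are two main examples.

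- Equation (1) has $\mathcal L(s)=1-\sqrt{1-s^2}$, $\mu(s)=1+(1-s^2)^{-1/2}$ and $\mu_\infty=\infty$.
- The operator $\Delta+\sum_{j=2}^nc_j\Delta_{2j}$, with $c_j\ge0$ and $c_n>0$, satisfies (H) with $\mu_\infty=2n$. Indeed, $s\mu'(s)$ is the variance of the exponents of $\mathcal L$, weighted by its monomials.

Solutions of (2) are $C^2$ functions with $|\nabla u|<\rho$. For $\alpha>0$, let $u_\alpha(r)$ be the radial solution with $u_\alpha(0)=\alpha$. Set

$$\beta=\frac2{p-2},\qquad c_*=\big(\beta(N-2-\beta)\big)^{1/(p-2)}.$$

**Theorem 1.** *Assume (H) and $\mu_\infty>Np/(N+p)$. Both always hold for (1). There are numbers $0=\alpha_{-1}<\alpha_0<\alpha_1<\cdots\to\infty$ such that, for every $k\ge0$:*

**(a)** *$u_\alpha$ has exactly $k$ zeros if and only if $\alpha_{k-1}<\alpha\le\alpha_k$.*

**(b)** *For $Q_k:=u_{\alpha_k}$, the function $r^{N-2}Q_k(r)$ has a finite nonzero limit. For $\alpha_{k-1}<\alpha<\alpha_k$, we have $r^\beta u_\alpha(r)\to(-1)^kc_*$. Hence the nonzero radial finite-energy solutions are exactly $\pm Q_0,\pm Q_1,\dots$*

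**(c)** *On $D^{1,2}_{\rm rad}$, the second variation*

$$\mathcal B_k(v,v)=\int_0^\infty r^{N-1}\big(\mathcal L''(Q_k')\,v'^2-f'(Q_k)\,v^2\big)\,dr$$

*has trivial kernel and Morse index $k+1$.*

*If instead $\mu_\infty\le Np/(N+p)$, then every $u_\alpha$ is positive and $r^\beta u_\alpha\to c_*$.*

Standard arguments give the following consequence, which contains Luo's theorems.

**Corollary 2.** *Assume (H) and $\mu_\infty>Np/(N+p)$. Every positive finite-energy solution of (2) with $\sup|\nabla u|<\rho$ is a translate of $Q_0$. The kernel in $D^{1,2}(\mathbb R^N)$ of the linearization at $Q_0$ is spanned by $\partial_{x_1}Q_0,\dots,\partial_{x_N}Q_0$.*

For (1), every positive finite-energy weak solution is $C^2$ and has $\sup|\nabla u|<1$ [L, Lemma 2.1].

**What is new.** For (1), the new results are uniqueness, radial nondegeneracy and the Morse index for all $k\ge1$, together with the classification of all initial heights. For the other operators, the case $k=0$ is also new to my knowledge. No claim is made about the nonradial kernel when $k\ge1$.

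### Method

We use shooting, in the tradition of Coffman and Kwong, in place of Luo's continuation in $p$. The Pohozaev function $P$ below is that of Erbe and Tang [ET], also used in [A] and [L]. The function $K$ is a quasilinear version of a comparison function in [T].

Comparing Pohozaev functions at equal values of $u$ is classical [ET, CGY]. The new step is to differentiate $P$ in $\alpha$ at a fixed value of an Emden–Fowler type variable $Z$. This derivative and $K$ satisfy a cooperative linear system, which remains regular at all zeros and critical points of $u$.

## 2. The radial system

Let $\Phi$ be the Legendre transform of $\mathcal L$, and let $\phi=\Phi'=(\mathcal L')^{-1}$. For (1), $\Phi(w)=\sqrt{1+w^2}-1$. Define the smooth even functions

$$\theta(w)=\frac{w\phi(w)}{\Phi(w)},\quad\theta(0)=2,\qquad\chi(w)=-w\theta'(w).$$

We have $1/\theta(w)+1/\mu(\phi(w))=1$ and $w\phi'/\phi=\theta-1-\chi/\theta$. Thus (H) gives, for $w\ne0$,

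$$1<\theta<2,\qquad0<\chi<\theta(\theta-1),\qquad0<\phi'<\phi/w<1,\qquad\phi^2\le2\Phi.\tag{3}$$

Put

$$\kappa=N-1-\frac Np,\qquad\gamma(w)=N-\kappa\theta(w),\qquad\gamma_0=\gamma(0)=2-N+\frac{2N}p.$$

Since $p>2^*$, we have $\kappa>N/2$ and $\gamma_0<0$.

Radial solutions correspond to solutions of

$$u'=-\phi(w),\qquad(r^{N-1}w)'=r^{N-1}f(u),\qquad u(0)=\alpha,\quad w(0)=0.\tag{4}$$

This includes radial Lipschitz weak solutions of (1), because radial test functions give $r^{N-1}w=\int_0^rs^{N-1}f(u)\,ds$ almost everywhere.

Local existence, uniqueness and $C^1$ dependence on $\alpha$ follow from the usual contraction argument. The energy $h=\Phi(w)+|u|^p/p$ satisfies $h'=-(N-1)w\phi(w)/r$, so solutions are global and bounded. Also,

$$(uw)'=|u|^p-w\phi(w)-(N-1)uw/r.\tag{5}$$

The formula for $h'$ gives $\int_1^\infty w\phi(w)\,dr/r<\infty$. Dividing (5) by $r$ and integrating then gives $\int_1^\infty|u|^p\,dr/r<\infty$. Since $h$ is nonincreasing and $h\le w\phi(w)+|u|^p$, it follows that $h\to0$.

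By uniqueness, $u$ and $w$ never vanish together. The product $uw$ is positive near $0$. By (5), it changes from positive to negative at zeros of $u$, and from negative to positive at positive zeros of $w$.

A dot denotes $d/dt=r\,d/dr$, where $t=\log r$. Set

$$A=r^N\Phi(w),\qquad B=\frac{r^N|u|^p}p,\qquad S=\frac{r^{N-1}uw}p,$$

$$P_\lambda=A+B-\lambda S,\qquad P=P_N.$$

Direct differentiation gives

$$\dot P_\lambda=\big(N-(N-1-\lambda/p)\theta\big)A+(N-\lambda)B,\qquad\dot P=\gamma A.\tag{6}$$

Fix $w_1>0$ such that $\gamma\le\gamma_0/2$ on $[-w_1,w_1]$. If $h(R)<\Phi(w_1)$, then (3) and (6) give

$$\frac{|\gamma_0|}4\int_R^zr^{N-1}u'^2\,dr\le P(R)-P(z)\qquad(z>R).\tag{7}$$

**Lemma 3.** *Let $v'=-ar^{1-N}j$ and $j'=r^{N-1}Vv$ on $[R,z)$, where $z\le\infty$. Assume that $a,V$ are continuous, $0<a\le1$ and $\int_R^zr|V|\,dr\le1/4$.*

**(i)** *If $r^{2-N}|j(r)|\le|v(r)|/4$ at some $r$, then $|v(s)-v(r)|\le\frac23|v(r)|$ for all $s\in[r,z)$.*

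**(ii)** *Suppose $z=\infty$, $a\to1$ and $(v,j)\not\equiv0$. Then $v$ has a finite limit and $r^{2-N}j\to0$. If $v\to0$, then $j$ has a finite limit $j_\infty\ne0$, and $r^{N-2}v\to j_\infty/(N-2)$.*

*Proof.* Integrating the two equations gives

$$\int_r^s|v'|\le r^{2-N}|j(r)|+\frac14\Big(|v(r)|+\int_r^s|v'|\Big).$$

Hence $\int_r^z|v'|\le\frac43r^{2-N}|j(r)|+\frac13|v(r)|$. This proves (i) and the convergence of $v$. Dominated convergence in the integrated equation for $j$ gives $r^{2-N}j\to0$.

If $v\to0$, the same bound gives $|v|\le2r^{2-N}|j|$. So $j$ never vanishes, and $|j'/j|\le2r|V|$ is integrable. The last assertion follows by integrating $v'$. ∎

Call a solution, or its height $\alpha$:

- *slow* if $h(R)<\Phi(w_1)$ and $P(R)<0$ for some $R$;
- *fast* if $r^{N-1}w\to M$ and $r^{N-2}u\to M/(N-2)$ for some real $M\ne0$.

Let $n(\alpha)$ be the number of zeros of $u_\alpha$.

**Lemma 4.** *Every solution is either fast or slow, and not both, and $n(\alpha)<\infty$. The set of slow heights is open, and $n$ is locally constant on it. Small heights are slow with $n=0$. Slow solutions satisfy $r^\beta|u|\to c_*$.*

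*Proof.* For a slow solution, $P\le P(R)<0$ on $[R,\infty)$, so $uw>0$ there. Zeros are simple, so continuous dependence gives openness and local constancy of $n$. If $\alpha^p/p<\Phi(w_1)$, then $P<0$ on $(0,\infty)$, so the solution is slow and positive. Fast solutions have $P\to0$, so they are not slow.

If a solution is not slow, then $P\ge0$ for large $r$. By (7) and Cauchy–Schwarz, $|u|\le Cr^{-(N-2)/2}$. Since $(N-2)(p-2)>4$, Lemma 3(ii) applies to $(u,r^{N-1}w)$ with $a=\phi(w)/w$ and $V=|u|^{p-2}$. So the solution is fast.

It remains to find the decay of a slow solution. We may assume $u,w>0$ for large $r$. From $A+B<NS$ and $\Phi(w)\sim w^2/2$ we get

$$\limsup_{r\to\infty}\frac{rw}u\le\frac{2N}p<N-2,\qquad\frac{ru^{p-1}}w<N.\tag{8}$$

Thus $x=r^\beta u$ and $v=\beta x-r^{\beta+1}w$ are bounded. With $G(x)=x^p/p-c_*^{p-2}x^2/2$, they satisfy

$$\dot x=v+O(e^{-2t}),\qquad\dot v=-(N-2-2\beta)v-G'(x)+O(e^{-2t}).$$

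Since $N-2-2\beta>0$, the quantity $v^2/2+G(x)$ converges and $\int^\infty v^2\,dt<\infty$. As $\dot v$ is bounded, $v\to0$. Therefore $G(x)$ converges, and so does $x$. The limit is a zero of $G'$, so it is $0$ or $c_*$.

Suppose $x\to0$. The function $g=rw/u$ satisfies $\dot g\le x^{p-2}-g(N-2-g)$, so $g\to0$ by (8). Then $\dot x/x\ge\beta-g>0$ for large $r$, a contradiction. ∎

Since $\beta<(N-2)/2$, slow solutions are not in $L^{2^*}$. Thus $u_\alpha$ has finite energy exactly when it is fast.

If $\mu_\infty\le Np/(N+p)$, then $\gamma<0$ everywhere. Hence $P<0$ on $(0,\infty)$, and every $u_\alpha$ is positive and slow. This proves the last assertion of Theorem 1.

From now on assume $\mu_\infty>Np/(N+p)$, which is equivalent to $\theta(\infty)<N/\kappa$. There is then a unique $w_*>0$ such that $\gamma<0$ for $|w|<w_*$ and $\gamma>0$ for $|w|>w_*$. Moreover,

$$(p-1)\theta(w_*)=p\,\frac{\kappa+1}\kappa>p.\tag{9}$$

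## 3. Three inequalities for fast solutions

Where $uw\ne0$, define

$$Y=\frac BS=\frac{rf(u)}w,\qquad Z=\frac A{pS}=\frac{r\Phi(w)}{uw},\qquad y=Y-N+1.$$

Then $\dot w/w=y$, $\dot u/u=-\theta Z$ and $\dot\theta=-\chi y$. Also,

$$\frac{\dot Z}Z=\Lambda:=1+\theta Z+(\theta-1)y,\qquad-\frac{\dot Y}Y=\Gamma:=Y-N+(p-1)\theta Z.$$

Finally, put

$$E=\frac PS=Y+pZ-N,\qquad T=Y+\frac NpE,\qquad D=\theta(1+E)T-\gamma Ey.$$

Expanding the definitions gives

$$1+E=y+pZ,\qquad\Lambda+\Gamma=\theta(1+E),\tag{10}$$

$$N\Lambda=\theta T+\gamma(N-Y),\qquad T=\kappa\Lambda+\gamma(Z+y),\tag{11}$$

$$D=N(1+E)\Lambda-\gamma pZ,\tag{12}$$

$$D=\theta Y+E\big[(N-1)\Lambda+\theta Z+(\theta-1)Y\big].\tag{13}$$

**Proposition 5.** *Along a fast solution, wherever $uw\ne0$,*

$$S\Lambda>0,\qquad S\big(\Lambda+(\theta-1)E\big)>0,\qquad D>0.$$

*Proof.* **Intervals where $S<0$.** Here $Y,Z,y,\Gamma,E,1+E$ and $T$ are all negative. A maximal such interval starts at a zero of $u$, where $\Lambda\to-\infty$. The derivative

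$$\dot\Lambda=\theta Z\Lambda-(\theta-1)Y\Gamma-\chi y(Z+y)$$

is negative whenever $\Lambda=0$. So $\Lambda<0$ throughout, which gives the first two inequalities. We get $D>0$ from (12) if $\gamma\ge0$, and from the definition of $D$ if $\gamma<0$.

**Intervals where $S>0$.** Let $(c,z)$ be a maximal such interval. We may assume $u,w>0$ on it. Then $w(c)=0$, and either $u(z)=0$ or $z=\infty$. In both cases, taking a limit if $z=\infty$,

$$P_\lambda(z)\ge0\quad\text{for every }\lambda.\tag{14}$$

Both $\Lambda$ and $\Gamma$ are positive just after $c$. If $c>0$, this holds because $Y\to+\infty$. If $c=0$, put $\varepsilon=(p-1)\alpha^{p-2}r^2/N$. Then (4) gives

$$Y=N-\frac{N\varepsilon}{N+2}+o(r^2),\qquad(p-1)\theta Z=\varepsilon+o(r^2),$$

so $\Lambda\to2$ and $\Gamma\sim2\varepsilon/(N+2)$.

*Step 1. If $r_0<z$ and $\Lambda>0$ on $(c,r_0)$, then $\Gamma>0$ on $(c,r_0]$.*

At a first zero of $\Gamma$ in $(c,r_0]$ we would have

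$$0\ge\dot\Gamma=(p-1)Z(\theta\Lambda-\chi y).$$

If $y<0$, the right side is positive because $\Lambda\ge0$. If $y\ge0$, it is positive because $\theta\Lambda-\chi y>(\theta(\theta-1)-\chi)y\ge0$. Both cases are contradictory.

*Step 2. Suppose $\Gamma>0$ on $(c,r]$, $w(r)\ge w_*$ and $E(r)<0$. Then, at $r$,*

$$Y>(N-1)(\kappa+1)|E|,\qquad T>N\kappa|E|.\tag{15}$$

Let $r_a\le r$ be the first point after $c$ where $w=w_*$. Since $y$ decreases, $\log w$ is concave in $t$, so $w\ge w_*$ on $[r_a,r]$. Thus $P$ is nondecreasing and negative on $[r_a,r]$.

At $r_a$ we have $Y\ge N-1$. By (9), the inequality $\Gamma>0$ there reads $pZ>\frac\kappa{\kappa+1}(N-Y)$. Hence

$$|E|=N-Y-pZ<\frac{N-Y}{\kappa+1}\le\frac1{\kappa+1}.$$

So the first inequality in (15) holds at $r_a$.

On $[r_a,r]$, (10) gives $\frac d{dt}\log(A/B)=\theta(1+E)<2$. Also $A(r)/A(r_a)\ge(r/r_a)^N$. Therefore $B(r)\ge B(r_a)$, and the quotient $Y/|E|=B/|P|$ is at least as large at $r$ as at $r_a$. This proves the first inequality. The second follows from $(N-1)(\kappa+1)-N/p=N\kappa$.

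*Step 3. $\Lambda>0$ and $\Gamma>0$ on $(c,z)$.*

Suppose $\Lambda$ has a first zero $r_0$. There $y=-(1+\theta Z)/(\theta-1)<-1$. Step 1 and (10) give $y+pZ>0$, so

$$pZ(r_0)>1.\tag{16}$$

If $w(r_0)\ge w_*$, then (11) gives $T\le0$, and hence $E<0$. This contradicts Step 2. So $w_0:=w(r_0)<w_*$.

We claim that $w<w_0$ on $(r_0,z)$. Otherwise, let $r_1>r_0$ be the first return to $w_0$, and let $r_2\in(r_0,r_1)$ be a minimum point of $w$. At $r_2$ we have $y=0$ and $\Gamma\le0$, that is, $(p-1)\theta Z\le1$. By (9), $pZ<1$, so $P(r_2)<0$. Since $P$ decreases on $[r_2,r_1]$, we get $E(r_1)<0$.

On the other hand, $y(r_1)\ge0$. Also $Z(r_1)>Z(r_0)$, because $r/u$ increases and $w(r_1)=w(r_0)$. By (10) and (16), $E(r_1)>0$. This contradiction proves the claim.

Put $\theta_0=\theta(w_0)>N/\kappa$ and $\lambda=p(N-1-N/\theta_0)>N$. By (6) and the claim,

$$\dot P_\lambda=N(1-\theta/\theta_0)A+(N-\lambda)B<0\quad\text{on }(r_0,z).$$

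The equation $\Lambda(r_0)=0$ says that $\lambda=pZ+p(1-1/\theta_0)Y$ at $r_0$. By (9), this exceeds $pZ+Y$. Hence $P_\lambda(r_0)<0$, contradicting (14). Thus $\Lambda>0$, and Step 1 gives $\Gamma>0$.

*Step 4. $\Lambda+(\theta-1)E>0$ and $D>0$.*

If $E\ge0$, both follow from Step 3 and (13).

If $E<0$ and $y\ge0$, then $E>-1$, $\Lambda>1$ and $T>\kappa$. So $\Lambda+(\theta-1)E>0$. We get $D>0$ from (12) if $\gamma\le0$, and from its definition if $\gamma>0$.

Finally, let $E<0$ and $y<0$. By Step 3, $w$ decreases from this point up to $z$. Thus $w\ge w_*$ at this point, since otherwise $P(z)<0$. So (15) holds, and $0\le\gamma<N-\kappa<\kappa$. By (11),

$$\Lambda\ge T/N>\kappa|E|>(\theta-1)|E|.$$

By (15), $0<|y|=N-1-Y<(N-1)(1+E)$. Consequently

$$D=\theta(1+E)T-\gamma|E||y|>(1+E)|E|\big(N\kappa-(N-1)\kappa\big)>0.\qquad∎$$

## 4. A cooperative system for the variation

Fix a fast solution. The linearization of (4) is

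$$\eta'=-\phi'(w)\xi,\qquad(r^{N-1}\xi)'=r^{N-1}f'(u)\eta.\tag{17}$$

Given any solution $(\eta,\xi)$ of (17) on $(0,\infty)$ and a function $F(r,u,w)$, write $\partial F=F_u\eta+F_w\xi$. Where $F$ is smooth, $\frac d{dt}\partial F=\partial\dot F$. Here $\dot F$ is regarded as a function of $(r,u,w)$ through (4).

The function

$$\Omega=uw+rw\phi(w)+(\theta-1)u\dot w$$

is positive on all of $(0,\infty)$. Indeed, it equals $uw\Lambda$ where $uw\ne0$, it equals $rw\phi(w)$ where $u=0$, and it equals $r|u|^p$ where $w=0$. Define

$$\ell=\frac{(\theta-1)u\xi-w\eta}\Omega,\qquad H=\partial P-\ell\gamma A,\qquad K=r^{N-1}(\dot w\eta-\dot u\xi).$$

These are linear forms in $(\eta(r),\xi(r))$ with $C^1$ coefficients. Where $uw\ne0$, we have $\ell=\partial\log|Z|/\Lambda$, so $H$ is the variation of $P$ at fixed $Z$.

**Proposition 6.** *There are continuous functions $a_{ij}$ on $(0,\infty)$, with $a_{12},a_{21}\ge0$, such that every solution of (17) satisfies*

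$$\dot K=a_{11}K+a_{12}H,\qquad\dot H=a_{21}K+a_{22}H.$$

*Proof.* Fix a radius, and take the solution of (17) with $(\eta,\xi)=-(\dot u,\dot w)$ at that radius. There,

$$K=0,\qquad\ell=\frac{uw}\Omega-1,\qquad\partial P=N(P+S)-\gamma A.$$

So $H$ takes the value

$$H_0=N(P+S)-\gamma A\,\frac{uw}\Omega.$$

If $uw=0$, then $H_0=N(A+B)>0$. Otherwise $H_0=SD/\Lambda>0$, by (12) and Proposition 5. In particular $(\dot u,\dot w)\ne0$, and the forms $K,H$ are linearly independent at every radius. Hence they satisfy a linear system with continuous coefficients.

Differentiating $K$ with (4) and (17) gives

$$\dot K=K+(N-1)r^{N-1}w\eta.$$

Evaluating this on the solution just chosen yields $a_{12}=(N-1)\theta A/H_0\ge0$.

By continuity, it suffices to find the sign of $a_{21}$ where $uw\ne0$. Introduce the derivation $\delta F=\partial F-\ell\dot F$. Then

$$\delta Z=0,\qquad H=\delta P,\qquad K=r^{N-1}(\dot w\,\delta u-\dot u\,\delta w).$$

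We have $\frac d{dt}\delta F=\delta\dot F-\dot\ell\dot F$. Taking $F=\log|Z|$ gives $\dot\ell=\delta\Lambda/\Lambda$. Taking $F=P$ then gives

$$\dot H=\delta(\gamma A)-\gamma A\,\frac{\delta\Lambda}\Lambda.\tag{18}$$

Put $a=\delta w/w$ and $b=\delta Y/Y$. From $Y/Z=|u|^p/\Phi(w)$ and $\delta Z=0$ we obtain

$$p\frac{\delta u}u=b+\theta a,\qquad\frac{\delta r}r=\frac{\delta u}u-(\theta-1)a,\qquad\frac{\delta S}S=\frac{\delta A}A=\frac Npb+\gamma a.$$

Since $P=SE$, it follows that

$$H=S(Tb+\gamma Ea),\qquad K=S\big(yb+\theta(1+E)a\big).$$

Now take the solution of (17) with $H=0$ and $K=SD$ at the given radius. As $D\ne0$, it has $a=T$ and $b=-\gamma E$ there. Therefore

$$\delta A=\gamma YA,\qquad\delta\gamma=\kappa\chi T,\qquad\delta\Lambda=-(\theta-1)\gamma EY-\chi T(Z+y).$$

Substitute these into (18), use the second identity in (11), and divide by $K=SD$. The result is

$$a_{21}=\frac{pZ}{\Lambda D}\Big[\chi T^2+\gamma^2\,Y\big(\Lambda+(\theta-1)E\big)\Big].$$

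Both $Y$ and $Z$ have the sign of $S$. So Proposition 5 gives $a_{21}\ge0$. ∎

From now on, $(\eta,\xi)=\partial_\alpha(u_\alpha,w_\alpha)$.

**Proposition 7.** *Along a fast solution, $H>0$ and $K>0$ on $(0,\infty)$. Moreover, $\eta$ has a finite limit $\eta_\infty$, and $M\eta_\infty<0$, where $M=\lim r^{N-1}w$.*

*Proof.* As $r\to0$,

$$K\sim\frac{\alpha^{p-1}}Nr^N,\qquad\frac\eta u\to\frac1\alpha,\qquad\frac\xi w\to\frac{p-1}\alpha,\qquad\ell\to\frac{p-2}{2\alpha}.$$

Also $A$ is asymptotic to a positive multiple of $r^{N+2}$, and $\frac d{dt}\partial P=(\gamma\theta+\kappa\chi)A\,\xi/w$. Integrating from the origin gives

$$\frac HA\to\frac{\gamma_0}\alpha\Big(\frac{2(p-1)}{N+2}-\frac{p-2}2\Big)=\frac{p\,\gamma_0^2}{2(N+2)\alpha}>0.$$

Thus $H,K>0$ near $0$. While both are positive, Proposition 6 gives $\dot K\ge a_{11}K$ and $\dot H\ge a_{22}H$. So neither can vanish.

As $r\to\infty$, we have $\theta\to2$ and

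$$Y\to0,\qquad Z\to\frac{N-2}2,\qquad\Lambda\to0,\qquad\Gamma\to\nu:=(N-2)(p-2)-2.$$

Lemma 3(ii), applied to $(\eta,r^{N-1}\xi)$, shows that $\eta_\infty$ exists and that $K\to-(N-1)M\eta_\infty$. Hence $M\eta_\infty\le0$.

Suppose $\eta_\infty=0$. By the same lemma, $\eta/u$ and $\xi/w$ tend to a common limit $\omega\ne0$. Since

$$0<\frac K{pS}=y\frac\eta u+\theta Z\frac\xi w\to-\omega,$$

we may multiply $(\eta,\xi)$ by a positive constant so that $\omega=-1$. Then

$$\frac{\partial P}A=\theta\frac\xi w+\frac YZ\frac\eta u-\frac N{pZ}\Big(\frac\eta u+\frac\xi w\Big)\to\frac{2\gamma_0}{N-2}.$$

Since $H>0$ and $\gamma\to\gamma_0<0$, we obtain $\liminf\ell\ge2/(N-2)$.

Because $(N-2)(p-2)>4$, we can choose $L<2/(N-2)$ with $L\nu>p-2$ and $L(N-1)>1$. Put $\mathsf dF=L\dot F-\partial F$ and

$$\Xi=\mathsf d\log Z=\Lambda(L-\ell)=L\Lambda-(\theta-1)\frac\xi w+\frac\eta u.$$

Then $\Xi\to0$. Also $\Xi<0$ for large $r$, since $\Lambda>0$. Its derivative is

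$$\dot\Xi=\mathsf d\Lambda=\theta Z\,\Xi+(\theta-1)Y\,\mathsf d\log Y-\chi(Z+y)\,\mathsf d\log|w|.$$

Here

$$\mathsf d\log Y\to p-2-L\nu<0,\qquad\mathsf d\log|w|\to1-L(N-1)<0,\qquad Z+y\to-\frac N2.$$

So all three terms of $\dot\Xi$ are eventually negative. A negative decreasing function cannot tend to zero. Hence $\eta_\infty\ne0$. ∎

## 5. Counting zeros

**Lemma 8.** *Let $\bar\alpha$ be fast, with $n(\bar\alpha)=k$. Every $\alpha\ne\bar\alpha$ sufficiently close to $\bar\alpha$ is slow. It has $n(\alpha)=k$ if $\alpha<\bar\alpha$, and $n(\alpha)=k+1$ if $\alpha>\bar\alpha$.*

*Proof.* Write $(\bar u,\bar w)$ for the solution at $\bar\alpha$. Changing the sign of the whole family if necessary, assume $\bar u>0$ for large $r$. Then $\eta_\infty<0$ and $r\xi\to0$.

Choose $R$ so large that $0<\bar u\le r^{-(N-2)/2}$ on $[R,\infty)$, that

$$(p-1)\int_R^\infty r^{1-(N-2)(p-2)/2}\,dr\le\frac14,\tag{19}$$

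and that

$$h(R)<\Phi(w_1),\qquad P(R)<|\gamma_0|/4,\qquad R|\xi(R)|<-\eta(R)/4.$$

For $\alpha$ near $\bar\alpha$, the bounds on $h(R)$ and $P(R)$ persist. Moreover $u_\alpha(R)>0$, and $u_\alpha$ has exactly $k$ zeros in $(0,R)$. The difference quotients

$$v=\frac{u_\alpha-\bar u}{\alpha-\bar\alpha},\qquad j=r^{N-1}\frac{w_\alpha-\bar w}{\alpha-\bar\alpha}$$

satisfy $R^{2-N}|j(R)|<-v(R)/4$. They solve a system as in Lemma 3, with $0<a\le1$ and $|V|\le(p-1)\max(|u_\alpha|,\bar u)^{p-2}$. By (19) and Lemma 3(i),

$$|u_\alpha|\le r^{-(N-2)/2}\text{ on }[R,z)\quad\Longrightarrow\quad v\le v(R)/3<0\text{ on }[R,z).\tag{20}$$

Call $z\in(R,\infty]$ a *generalized zero* if either $z<\infty$ and $u_\alpha(z)=0$, or $z=\infty$ and $\alpha$ is fast. At such a point $P(z)\ge0$. Thus (7) and Cauchy–Schwarz give $|u_\alpha|\le r^{-(N-2)/2}$ on $[R,z)$.

There is at most one generalized zero. Indeed, between two of them $w_\alpha$ would vanish. Lemma 3(i), applied to $(u_\alpha,r^{N-1}w_\alpha)$ from that point, would keep $u_\alpha$ away from $0$ up to the second one.

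Let $\alpha<\bar\alpha$. If there were a generalized zero $z$, then (20) would bound $u_\alpha-\bar u$ below by a positive constant on $[R,z)$. This is impossible. So $\alpha$ is slow and $n(\alpha)=k$.

Let $\alpha>\bar\alpha$, and suppose $u_\alpha>0$ on $[R,\infty)$. On the maximal interval $[R,z)$ where $v<0$, we have $0<u_\alpha<\bar u$. Then (20) forces $z=\infty$ and contradicts $v\to0$. So $u_\alpha$ has a zero in $(R,\infty)$, and this is its only generalized zero. Thus $\alpha$ is slow and $n(\alpha)=k+1$. ∎

**Lemma 9.** *The function $n$ is unbounded.*

*Proof.* Let $\vartheta=\theta(\infty)\in[1,N/\kappa)$. For large $\alpha$, define $\sigma>0$ by $\Phi(\sigma)=\alpha^p$, and set

$$\tilde u(r)=\frac{u(\sigma\alpha^{1-p}r)}\alpha,\qquad\tilde w(r)=\frac{w(\sigma\alpha^{1-p}r)}\sigma,\qquad\tilde\Phi(x)=\frac{\Phi(\sigma x)}{\Phi(\sigma)}.$$

Then $(\tilde u,\tilde w)$ solves (4) with $\tilde\Phi'$ in place of $\phi$, and $\tilde u(0)=1$. The energy bound gives $|\tilde u|,|\tilde w|\le1$.

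We have $\tilde\Phi(x)=\exp\int_1^{|x|}\theta(\sigma s)\,ds/s$. On $[-1,1]$ this gives $|\tilde\Phi'|\le2$, and $\tilde\Phi\to|x|^\vartheta$ uniformly as $\alpha\to\infty$. The derivatives converge locally uniformly away from $0$.

By Arzelà–Ascoli, along a sequence $\alpha\to\infty$ the pair $(\tilde u,\tilde w)$ converges locally uniformly to a pair $(U,W)$. It satisfies $U(0)=1$ and

$$r^{N-1}W=\int_0^rs^{N-1}f(U)\,ds,\qquad U'=-\vartheta|W|^{\vartheta-1}\operatorname{sgn}W\quad\text{where }W\ne0.$$

The integrated identity (6) passes to the limit:

$$r^N\Big(|W|^\vartheta+\frac{|U|^p}p\Big)-\frac Npr^{N-1}UW=(N-\kappa\vartheta)\int_0^rs^{N-1}|W|^\vartheta\,ds>0.\tag{21}$$

So $W\ne0$ at every zero of $U$, and $U$ changes sign there. It suffices to show that $U$ has infinitely many zeros.

Otherwise we may assume $U>0$ for large $r$, so that $r^{N-1}W$ is eventually strictly increasing. It must become positive: if it stayed negative, $U$ would increase and force $r^{N-1}W\to+\infty$. Thus eventually $W>0$ and $U$ decreases.

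Integrating the two equations over $[r/2,r]$ and $[r,2r]$, respectively, gives $W\ge crU^{p-1}$ and $U\ge crW^{\vartheta-1}$ for large $r$. Hence $e=W^\vartheta+U^p$ satisfies

$$e\le C\,\frac{UW}r\le C\,\frac{e^{1/p+1/\vartheta}}r,\qquad\text{and so}\qquad r^Ne\le C'e^{N/\vartheta-\kappa}.$$

The last exponent is positive and $e$ is bounded. So $e=O(r^{-N})$, and then $r^Ne\to0$. But $r^Ne$ exceeds the left side of (21), which is positive and nondecreasing. This is a contradiction. ∎

## 6. Proofs of the main results

### Proof of Theorem 1

By Lemmas 4 and 8, the fast heights form a closed discrete set that is bounded away from $0$. List them as $\alpha_0<\alpha_1<\cdots$. The function $n$ starts at $0$, is constant between fast heights, and increases by exactly one immediately after each of them. By Lemma 9 the list is infinite, so $\alpha_k\to\infty$. This proves (a), and Lemma 4 gives (b).

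We now prove (c). The form $\mathcal B_k$ is continuous because $\mathcal L''(Q_k')=1/\phi'(w)$ is bounded and $f'(Q_k)\in L^{N/2}$.

A kernel element solves the second-order form of (17). Solutions independent of $\eta$ behave like $r^{2-N}$ at the origin, so they are not in $L^{2^*}$. Also $\eta\notin L^{2^*}$, since $\eta_\infty\ne0$. So the kernel is trivial.

Let $0=c_0<\dots<c_k$ be the zeros of $w$, and put $c_{k+1}=\infty$. Since $K>0$ and $\eta(0)=1$, the value $\eta(c_i)$ has the sign $(-1)^i$ of $Q_k(c_i)$ for $i\le k$. By Proposition 7, $\eta_\infty$ has sign $(-1)^{k+1}$. At a zero of $\eta$, the inequality $K>0$ says that $\eta'$ and $Q_k'$ have the same sign. Therefore $\eta$ has exactly one zero in each interval $(c_i,c_{i+1})$. Call these zeros $s_1<\dots<s_{k+1}$.

If $v$ is smooth, radial, compactly supported and vanishes at every $s_i$, Picone's identity gives

$$\mathcal B_k(v,v)=\int_0^\infty r^{N-1}\mathcal L''(Q_k')\,\eta^2\big((v/\eta)'\big)^2\,dr\ge0.$$

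By density, the index is at most $k+1$.

For the reverse inequality, put $s_0=0$ and $\eta_i=\eta\,\mathbf 1_{(s_{i-1},s_i)}$ for $1\le i\le k+1$. Then $\mathcal B_k(\eta_i,\eta_j)=0$ for all $i,j$. Since the kernel is trivial, there are $\psi_j\in D^{1,2}_{\rm rad}$ with $\mathcal B_k(\eta_i,\psi_j)=\delta_{ij}$. The matrix of $\mathcal B_k$ on the functions $\eta_i-\varepsilon\psi_i$ is $-2\varepsilon I+O(\varepsilon^2)$, which is negative definite for small $\varepsilon>0$. So the index is $k+1$. ∎

### Proof of Corollary 2

We use the standard integral form of the moving plane method. The solution $u$ is Lipschitz and lies in $L^{2^*}$. So it tends to zero at infinity, and $u^{p-2}\in L^{N/2}$.

Let $u^\lambda$ be the reflection of $u$ in $\{x_1=\lambda\}$, and put

$$G_\lambda=\{x_1>\lambda,\ u>u^\lambda\},\qquad v=(u-u^\lambda)\mathbf 1_{G_\lambda}.$$

By (3), the Hessian of $\zeta\mapsto\mathcal L(|\zeta|)$ is at least the identity. Testing the two equations with $v$ and subtracting gives

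$$\|\nabla v\|_2^2\le(p-1)\int u^{p-2}v^2\le C\,\|u^{p-2}\|_{L^{N/2}(G_\lambda)}\|\nabla v\|_2^2.\tag{22}$$

So $G_\lambda$ is empty for large $\lambda$. Let $\lambda_0$ be the least number such that $G_\lambda$ is empty for all $\lambda\ge\lambda_0$. It is finite because $u>0$ and $u\to0$.

By the strong maximum principle, either $u^{\lambda_0}\equiv u$ or $u^{\lambda_0}>u$ on $\{x_1>\lambda_0\}$. In the second case $\mathbf 1_{G_\lambda}\to0$ almost everywhere as $\lambda\to\lambda_0$, and (22) contradicts the minimality of $\lambda_0$.

Thus $u$ has a hyperplane of symmetry in every direction. All these hyperplanes contain the barycentre of $\{u>\frac12\max u\}$, so $u$ is radial about that point. By Theorem 1, it is a translate of $Q_0$.

For the kernel we follow [L, §2.3]. Put $q=-Q_0'>0$ and $\lambda_l=l(l+N-2)$. A spherical harmonic coefficient $v$ of degree $l$ of a kernel element satisfies $\int r^{N-3}v^2\,dr<\infty$, by Hardy's inequality, and

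$$-\big(r^{N-1}\mathcal L''(q)v'\big)'+\lambda_lr^{N-3}\frac{\mathcal L'(q)}qv=r^{N-1}f'(Q_0)v.$$

For $l=0$, Theorem 1(c) gives $v=0$. For $l=1$, the function $q$ is a positive solution. Hence, for $l\ge1$ and $\zeta\in C_c^\infty(0,\infty)$, Picone's identity gives

$$\int r^{N-1}\mathcal L''(q)\,q^2\Big(\Big(\frac{\zeta v}q\Big)'\Big)^2+(\lambda_l-\lambda_1)\int r^{N-3}\frac{\mathcal L'(q)}q\zeta^2v^2=\int r^{N-1}\mathcal L''(q)\,\zeta'^2v^2.$$

Take cutoffs equal to one on $[1/R,R]$, with $|\zeta'|\le C/r$, and let $R\to\infty$. The right side tends to zero. So $v$ is a multiple of $q$ if $l=1$, and $v=0$ if $l\ge2$.

Conversely, each $\partial_{x_i}Q_0$ solves the linearized equation. It lies in $D^{1,2}$ because $q=O(r^{1-N})$ and $q'=O(r^{-N})$. ∎

## References

- **[A]** A. Azzollini, *On a prescribed mean curvature equation in Lorentz–Minkowski space*, J. Math. Pures Appl. 106 (2016), 1122–1140.
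- **[ACB]** J. C. de Albuquerque, J. Carvalho and E. Barboza, *Nodal radial solutions for a zero-mass $(p,q)$-Laplacian equation with Hardy–Hénon type weight*, arXiv:2610.39063.
- **[BDD]** D. Bonheure, C. De Coster and A. Derlet, *Infinitely many radial solutions of a mean curvature equation in Lorentz–Minkowski space*, Rend. Istit. Mat. Univ. Trieste 44 (2012).
- **[CGY]** C. Cortázar, M. García-Huidobro and C. S. Yarur, *On the uniqueness of sign changing bound state solutions of a semilinear equation*, Ann. Inst. H. Poincaré Anal. Non Linéaire 28 (2011).
- **[CW]** W. Chen and Z. Wang, *Uniqueness of prescribed-node radial bound states for a zero-mass double-power equation*, arXiv:2610.15405.
- **[ET]** L. Erbe and M. Tang, *Uniqueness theorems for positive radial solutions of quasilinear elliptic equations in a ball*, J. Differential Equations 138 (1997).
- **[L]** H. Luo, *Uniqueness and nondegeneracy of ground states for the pure-power Born–Infeld equation*, arXiv:2611.13735. Numbering refers to the version with this title.
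- **[MWWY]** X.-N. Ma, T. Wu, W. Wu and B. Yu, *Liouville rigidity and universal spacelikeness estimates for a Lorentzian prescribed mean curvature equation*, arXiv:2608.07231.
- **[PW]** A. Pomponio and T. Watanabe, *Some quasilinear elliptic equations involving multiple $p$-Laplacians*, arXiv:1612.04533.
- **[T]** M. Tang, *Uniqueness of bound states to $\Delta u-u+|u|^{p-1}u=0$ in $\mathbb R^n$, $n\ge3$*, Invent. Math. (2026).
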